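\documentclass[11pt]{amsart}
\usepackage{amssymb, amsmath, amsthm, mathrsfs, bm}
\usepackage{tikz-cd}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{remark}
\newtheorem{defi}[theo]{Definition}
\newtheorem{assumption}[theo]{Assumption}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cE}{\mathcal E}
\newcommand{\cV}{\mathcal V}
\newcommand{\cO}{\mathcal O}
\newcommand{\sMbar}{\overline{\mathscr{M}}}
\newcommand{\bt}{{\bm{t}}}
\newcommand{\op}[1]{\operatorname{#1}}
\newcommand{\br}[1]{\langle #1 \rangle}
\newcommand{\bbr}[1]{\left\langle\!\left\langle #1 \right\rangle\!\right\rangle}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\ii}{\sqrt{-1}}
\newcommand{\Hnar}{H^*_{\op{CR},\op{nar}}(\cY)}
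\newcommand{\Hamb}{H^*_{\op{CR},\op{amb}}(\cZ)}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Td}{Td}
\DeclareMathOperator{\Gr}{Gr}
\newcommand{\tch}{\widetilde{\ch}}

\title{A direct proof of narrow quantum Serre duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\cZ$ be cut out by a transverse section of a convex vector bundle on a smooth projective variety or orbifold, and let $\cY$ be the total space of the dual bundle. Shoemaker proved that the narrow quantum $D$-module of $\cY$ is a pullback of the ambient quantum $D$-module of $\cZ$, compatibly with pairings and integral structures. We give a short proof that does not use quantum Riemann--Roch, Lagrangian cones or wall-crossing. The two theories are twisted by vector bundles whose Chern characters differ by a single kappa class, and topological recursion turns this difference into the change of variables.
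\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A convex vector bundle $\cE$ on a smooth projective variety or orbifold $\cX$ gives rise to two other spaces, the zero locus $\cZ$ of a transverse section and the total space $\cY$ of $\cE^\vee$:
\[
\begin{tikzcd}
\cZ \ar[r, hookrightarrow, "j"] & \cX \ar[r, shift left, "i"] & \cY. \ar[l, shift left, "\pi"]
\end{tikzcd}
\]
\emph{Quantum Serre duality} matches their genus zero Gromov--Witten theories after a nonlinear change of variables. This paper gives a new proof of the form of the duality due to Shoemaker \cite{Sh}, which is an isomorphism of quantum $D$-modules.

\subsection{Earlier proofs}
Givental found the duality for projective space by torus localization \cite{Gi}. Coates and Givental \cite{CG} deduced the general case from their quantum Riemann--Roch theorem, which Tseng \cite{Ts} extended to orbifolds. There, each of two twisted theories is expressed through the untwisted theory of $\cX$, and the two expressions are compared. The outcome is an identification of Lagrangian cones, in which the equivariant Euler class has been inverted.

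Iritani, Mann and Mignon \cite{IMM} translated this into a statement about quantum $D$-modules, took its non-equivariant limit, and compared integral structures. Shoemaker \cite{Sh} introduced narrow cohomology, which turns the comparison into an isomorphism preserving pairings. His proof also starts from the identification of cones, in the form given in \cite{LPS}.

A second route is due to Heath and Shoemaker \cite{HS}. For two-pointed quasimaps to a GIT quotient they derive the duality from ordinary Serre duality, and they return to stable maps through Zhou's wall-crossing theorem \cite{Zh}. This allows some non-convex bundles, but it requires a GIT presentation, and the change of variables is expressed through $I$-functions.

\subsection{Results}
We compare the two theories directly on the space of stable maps. The following theorem is obtained with the hypotheses and the change of variables $\bar f$ of \cite[Theorem~6.14]{Sh}.

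\begin{theo}[Theorem~\ref{t:main}]
Under Assumption~\ref{a:main}, there is an isomorphism of quantum $D$-modules
\[\bar\Delta_+ \colon QDM_{\op{nar}}(\cY) \longrightarrow \bar f^* QDM_{\op{amb}}(\cZ).\]
On integral structures it is induced by $j^*\circ\pi_* \colon D(\cY)_\cX \to j^*D(\cX)$.
\end{theo}

Let $\nu\colon C\to M$ be the universal coarse curve over a space of genus zero stable maps to $\cX$, and let $F$ be the pullback of $\cE$ to $C$. The two-point invariants of $\cZ$ and $\cY$ are given, up to sign, by the Euler classes of
\[A_2=\nu_*F(-p_2) \quad\text{and}\quad B_1=\nu_*\bigl(F\otimes\omega(p_1)\bigr).\]
We compare these bundles in two steps.

First, we show in Lemma~\ref{l:grr} that
\begin{equation}\label{e:intro}
\ch(B_1)-\ch(A_2)=\nu_*\bigl(\ch(F)\, c_1(\omega(p_1+p_2))\bigr).
\end{equation}
Neither term on the left has to be computed. When Grothendieck--Riemann--Roch is applied to the difference, the Todd class cancels and the nodes contribute nothing.

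Second, we interpolate between the two bundles. By \eqref{e:intro} and topological recursion, all two-point functions are then transported by one vector field (Lemma~\ref{l:flow}). They are therefore constant in suitable coordinates, and the string equation identifies those coordinates (Proposition~\ref{p:cov}).

These two steps make up \S~\ref{s:comp}. They replace quantum Riemann--Roch, the geometry of the Lagrangian cones and the analysis of non-equivariant limits. Apart from classical intersection theory and the genus zero axioms, we quote only the two standard formulas for the virtual classes of $\cZ$ and $\cY$, which \cite{Sh} also needs. From \cite{Sh} we take only definitions.

\subsection{Related ideas}
The pair $A_2$, $B_1$ and the role of $\omega(p_1+p_2)$ come from \cite{HS}. There the curves are chains and this line bundle is trivial; formula \eqref{e:intro} measures the effect of rational tails. Applying Riemann--Roch to the universal curve goes back to Mumford \cite{Mu} and Faber--Pandharipande \cite{FP}. It is also the starting point of \cite{CG}, in whose formulas \eqref{e:intro} is implicit. Kabanov and Kimura \cite{KK} showed that kappa classes act by a change of coordinates on the large phase space; see \cite{To} for orbifolds. Using the two-point functions with a unit insertion as coordinates is an idea of Dijkgraaf and Witten \cite{DW}. Proposition~\ref{p:twist} is known \cite{Pa, Ir2, IMM, Sh}, and the closing computations with the pairing and the Gamma class follow \cite{IMM, Sh}. We include proofs of these as well.

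\section{Narrow and ambient quantum $D$-modules}\label{s:def}

This section fixes notation. Let $\cX$ be a smooth proper Deligne--Mumford stack over $\CC$ with projective coarse space $X$. Let $\cE$ have rank $r$, and let $\cY$ and $\cZ$ be as above.

\begin{assumption}\label{a:main}
As in \cite[\S~6]{Sh}, we suppose the following.
\begin{enumerate}
\item $\cE$ is convex: $H^1(\mathcal C,f^*\cE)=0$ for all representable maps $f\colon\mathcal C\to\cX$ from genus zero orbi-curves.
\item The Poincar\'e pairing of $\cZ$ is nondegenerate on the ambient cohomology $\Hamb:=j^*H^*_{\op{CR}}(\cX)$.
\item $\cX$ has the resolution property, and $H^*_{\op{CR}}(\cX)$ is spanned by orbifold Chern characters.
\end{enumerate}
\end{assumption}

By (3), the inertia stack $I\cX$ has no odd cohomology. By (1), $\cE$ is pulled back from a bundle $E$ on $X$ \cite[Remark~5.3]{CGIJJM}. Hence $I\cY$ is the total space of $\cE^\vee$ over $I\cX$, the substack $I\cZ\subset I\cX$ is cut out by a transverse section of $\cE$, and corresponding sectors have equal ages.

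\subsection{State spaces}
Write $H=H^*_{\op{CR}}(\cX)=H^*(I\cX;\CC)$. Its pairing is $\br{\alpha,\beta}^\cX=\int_{I\cX}\alpha\, I^*\beta$, where $I$ is the inversion. Fix dual homogeneous bases $\{T_a\}$ and $\{T^a\}$, and put $\bt=\sum t^aT_a$. A class in $H^*(\cX)$ multiplies elements of $H$ through its pullback to $I\cX$. As an insertion, it is placed on the untwisted sector. Set
\[\epsilon:=e(\cE^\vee).\]

We identify $H^*_{\op{CR}}(\cY)$ with $H$ by $\pi^*$. The \emph{narrow cohomology} $\Hnar$ consists of the classes that lift to compactly supported cohomology, and two such classes are paired by lifting one of them. The Thom isomorphism $i^{\op c}_*\colon H\to H^*_{\op{CR},\op c}(\cY)$ satisfies $\br{\alpha,i^{\op c}_*\beta}^\cY=\br{\alpha,\beta}^\cX$, and $i^{\op c}_*\beta$ is a lift of $\epsilon\beta$. So $\Hnar=\epsilon H$, and
\begin{equation}\label{e:pair}
\br{\epsilon\alpha,\epsilon\beta}^{\cY,\op{nar}}=\br{\epsilon\alpha,\beta}^\cX=(-1)^r\br{j^*\alpha,j^*\beta}^\cZ .
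\end{equation}
By \eqref{e:pair} and Assumption~\ref{a:main}(2), $\epsilon\alpha=0$ if and only if $j^*\alpha=0$. The following map is therefore well defined and bijective.

\begin{defi}
Define $\Delta_+\colon\Hnar\to\Hamb$ by $\Delta_+(\epsilon\alpha)=j^*\alpha$, and put $\bar\Delta_+=(2\pi\ii z)^r\Delta_+$.
\end{defi}

\subsection{Stable maps}
Let $M_{n,d}=\sMbar_{0,n}(\cX,d)$. The $\psi$-classes are those of the coarse curve, and our conventions for orbifold invariants are those of \cite[\S~2.1]{Ir2}. Besides the dimension formula, we use two standard properties of the virtual class; see \cite[\S\S~5, 8]{AGV} and the appendix on topological recursion in \cite{Ts}.

\smallskip
\noindent\emph{Forgetting a point.} The locus $M^\circ_{n+1,d}\subset M_{n+1,d}$ where the last marking is untwisted is the universal orbi-curve over $M_{n,d}$. Its virtual class is the flat pullback of $[M_{n,d}]^\vir$ by the forgetful map $\op{ft}$. The string and divisor equations follow from this, also in the presence of any class pulled back by $\op{ft}$.

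\smallskip
\noindent\emph{Topological recursion.} The class $\psi_3\cap[M_{n,d}]^\vir$ is the sum of the virtual boundary divisors of curves $C'\cup C''$ with $p_1,p_2\in C'$ and $p_3\in C''$. On such a divisor, the integral of a product of classes from the two sides is the sum over $a$ of the products of the two integrals, with $T^a$ and $T_a$ inserted at the two branches of the node.

\subsection{Quantum connections}
Let $\cV$ be $\cY$ or $\cZ$. For $\cV=\cZ$ the parameter $\bt$ ranges over $\Hamb$, and degrees are pushed forward to $X$. Put
\begin{equation}\label{e:bracket}
\bbr{x_1,\dots,x_n}^\cV(\bt)=\sum_{d,k}\frac{Q^d}{k!}\br{x_1,\dots,x_n,\bt,\dots,\bt}^\cV_{0,n+k,d},
\end{equation}
omitting unstable terms. The quantum product and the operator $L^\cV$ are defined by
\begin{align}
\br{\alpha\bullet^\cV_\bt\alpha',\beta}^\cV&=\bbr{\alpha,\alpha',\beta}^\cV,\nonumber\\
\br{L^\cV(\bt,z)\alpha,\beta}^\cV&=\br{\alpha,\beta}^\cV+\bbr{\tfrac{\alpha}{-z-\psi},\beta}^\cV \label{e:L}
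\end{align}
for all compactly supported $\beta$. For $\cY$ this uses the properness of the evaluation maps, which is checked in the proof of Proposition~\ref{p:twist}. Directly from the definitions,
\begin{equation}\label{e:prod}
\partial_aL^\cV(\bt,z)=-z^{-1}\,T_a\bullet^\cV_\bt{}+O(z^{-2}).
\end{equation}

Write $\bt=\bt'+\bt''$, where $\bt''$ is the untwisted degree two part. Let $P^\cV$ be the ring of formal series in $\bt'$ and the monomials $Q^de^{\bt''\cdot d}$. By the divisor equation, the quantum product is defined over $P^\cV$, the operator $L^\cV$ is defined over $P^\cV[\bt''][[z^{-1}]]$, and
\begin{equation}\label{e:div}
L^\cV(\bt+h,z)\,e^{h/z}=L^\cV(\bt,z)\big|_{Q^d\mapsto e^{h\cdot d}Q^d}\qquad\text{for } h\in H^2(\cX).
\end{equation}
Thus $Q$ is redundant. Setting $Q=1$ in \S~\ref{s:qsd} gives the conventions of \cite{Sh}.

Let $\Gr$ be half the Chen--Ruan degree, let $\rho(\cV)=c_1(T\cV)$, and let $\mathfrak E^\cV(\bt)=\rho(\cV)+(1-\Gr)\bt$ be the Euler field. Define
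\begin{gather*}
\nabla_a=\partial_a+z^{-1}\,T_a\bullet^\cV_\bt,\qquad
\nabla_z=\partial_z-z^{-2}\,\mathfrak E^\cV(\bt)\bullet^\cV_\bt{}+z^{-1}\Gr,\\
S^\cV(u,v)=(2\pi\ii z)^{\dim\cV}\br{u(-z),v(z)},
\end{gather*}
using the narrow pairing when $\cV=\cY$.

\begin{defi}
The narrow and ambient quantum $D$-modules are
\begin{align*}
QDM_{\op{nar}}(\cY)&=\bigl(\Hnar\otimes P^\cY[z,z^{-1}],\nabla,S^\cY\bigr),\\
QDM_{\op{amb}}(\cZ)&=\bigl(\Hamb\otimes P^\cZ[z,z^{-1}],\nabla,S^\cZ\bigr).
\end{align*}
\end{defi}
That $\nabla$ preserves the narrow and ambient subspaces will follow from Proposition~\ref{p:twist} and \eqref{e:prod}.

\subsection{Integral structure}
On each sector, a vector bundle splits into eigenbundles with eigenvalues $e^{2\pi\ii \theta}$, $0\le \theta<1$, and Chern roots $x_{\theta,k}$. Its orbifold Chern character and Gamma class are
\[\tch=\sum_{\theta,k} e^{2\pi\ii \theta}e^{x_{\theta,k}},\qquad \hat\Gamma=\prod_{\theta,k}\Gamma(1-\theta+x_{\theta,k}).\]
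Let $\deg_0$ be the unshifted degree on $H^*(I\cV)$. Following Iritani \cite{Ir1}, one attaches to an object $G$ of the bounded derived category $D(\cV)$ the section
\begin{align*}
\mathfrak s^\cV(G)(\bt,z)&=(2\pi\ii)^{-\dim\cV}L^\cV(\bt,z)\,z^{-\Gr}z^{\rho(\cV)}\,\Psi^\cV(G),\\
\text{where}\quad \Psi^\cV(G)&=\hat\Gamma(T\cV)\cdot(2\pi\ii)^{\deg_0/2}I^*\tch(G).
\end{align*}
The product is the ordinary cup product on $I\cV$. We write $D(\cY)_\cX$ for the category of complexes whose cohomology is supported on the zero section.

\section{Euler twistings}\label{s:twist}

In this section we express $L^\cZ$ and $L^\cY$ as integrals over stable maps to $\cX$.

\subsection{Two vector bundles}
Let $M=M_{n,d}$ with $n\ge1$. Let $\nu\colon C\to M$ be the universal \emph{coarse} curve, with sections $p_1,\dots,p_n$ and dualizing sheaf $\omega$. Let $f\colon C\to X$ be the universal map and put $F=f^*E$.

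\begin{defi}
For $1\le m\le n$, set
\[A_m=\nu_*F(-p_m),\qquad B_m=\nu_*\bigl(F\otimes\omega(p_m)\bigr).\]
\end{defi}

\begin{lemma}\label{l:bundles}
On every fiber of $\nu$, the sheaves $F(-p_m)$ and $F\otimes\omega(p_m)$ have no $H^1$. Thus $A_m$ and $B_m$ are vector bundles of rank $N=c_1(E)\cdot d$ which commute with base change. Moreover:
\begin{enumerate}
\item There is an exact sequence $0\to A_m\to\nu_*F\to F|_{p_m}\to0$, and $R\nu_*F^\vee$ is represented by a complex $[F^\vee|_{p_m}\to B_m^\vee]$ in degrees $0$ and $1$.
\item The $K$-classes of $A_m$ and $B_m$ are compatible with forgetting an untwisted marking other than $p_m$.
\item On a boundary divisor of curves $C'\cup_qC''$ with $p_m\in C'$, these classes restrict to $A'_m+A''_q$ and $B'_m+B''_q$, where the primes indicate the curve used.
\end{enumerate}
\end{lemma}

\begin{proof}
On a component $C_l$ of a fiber, $F$ is a sum of line bundles $\cO(k)$. Each $k$ is nonnegative, since otherwise a double cover branched at two non-orbifold points would violate convexity. Let $q_l$ be the point of $C_l$ nearest to $p_m$, which is either $p_m$ or a node. As the fiber is a tree, $F(-p_m)$ has a filtration with quotients $F|_{C_l}(-q_l)$, and so has no $H^1$. In the same way $F^\vee(-p_m)$ has no $H^0$. By Serre duality, $F\otimes\omega(p_m)$ has no $H^1$, and $R\nu_*F^\vee(-p_m)=B_m^\vee[-1]$. Riemann--Roch gives the ranks.

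Restricting $F$ and $F^\vee$ to $p_m$ now gives (1). In $K$-theory it reads
\begin{equation}\label{e:K}
A_m=R\nu_*F-F|_{p_m},\qquad B_m^\vee=F^\vee|_{p_m}-R\nu_*F^\vee .
\end{equation}
Contracting a rational component on which $f$ is constant changes no term on the right, which proves (2). Part (3) follows from \eqref{e:K} and the normalization sequence, which gives $R\nu_*F=R\nu'_*F+R\nu''_*F-F|_q$ and likewise for $F^\vee$.
\end{proof}

\subsection{The subvariety and the total space}
Suppose that a class $\Theta$ is given on each $M_{n,d}$ with $n\ge2$. Define $\bbr{\cdots}^\Theta$ as in \eqref{e:bracket}, integrating over $\Theta\cap[M_{n,d}]^\vir$. The order of the first two insertions now matters. Define an operator $L^\Theta$ on $H$ as in \eqref{e:L}, always with the untwisted pairing of $\cX$.

\begin{prop}\label{p:twist}
For $\alpha\in H$,
\begin{align}
L^\cZ(j^*\bt,z)\,j^*\alpha&=j^*L^{e(A_2)}(\bt,z)\,\alpha,\label{e:Z}\\
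L^\cY(\bt,z)\,(\epsilon\alpha)&=\epsilon\, L^{e(B_1^\vee)}(\bt,z)\,\alpha.\label{e:Y}
\end{align}
\end{prop}

\begin{proof}
Let $M_\cZ$ and $M_\cY$ be the spaces of stable maps to $\cZ$ and $\cY$ that lie over $M$.

The section of $\cE$ induces a section of $\nu_*F$ with zero locus $M_\cZ$. By \cite{KKP} we have $[M_\cZ]^\vir=0^![M]^\vir$, where $0$ is the zero section of $\nu_*F$. Factor $0$ as $M\to A_2\to\nu_*F$. By Lemma~\ref{l:bundles}(1), the Gysin map of the second arrow cuts out $ev_2^{-1}(I\cZ)$ with the class $j^![M]^\vir$. The first arrow then contributes $e(A_2)$. So $[M_\cZ]^\vir$ pushes forward to $j^!(e(A_2)\cap[M]^\vir)$ on $ev_2^{-1}(I\cZ)$. Since $j^!$ commutes with $ev_{2*}$, this proves \eqref{e:Z}.

A point of $M_\cY$ is a point of $M$ together with a section of $F^\vee$. By Lemma~\ref{l:bundles}(1), $M_\cY$ is the kernel of $F^\vee|_{p_2}\to B_2^\vee$, a closed substack of the total space of $F^\vee|_{p_2}$. Hence $ev_2$ is proper, and the preimage of the zero section is $M$.

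Let $T=\CC^*$ scale the fibers of $\cY$. The fixed locus in $M_\cY$ is $M$, with its usual virtual class and with virtual normal bundle $[F^\vee|_{p_2}\to B_2^\vee]$. By virtual localization (\cite{GP}, \cite[\S~3]{CKL}), $[M_\cY]^\vir$ is the pushforward of
\[\frac{e_T(B_2^\vee)}{e_T(F^\vee|_{p_2})}\cap[M]^\vir .\]
Inserting $i^{\op c}_*\beta$ at $p_2$ caps this with the Thom class, which cancels the denominator. We may then forget the action, and we obtain $L^\cY=L^{e(B_2^\vee)}$.

Finally, \eqref{e:K} gives $F^\vee|_{p_1}+B_2^\vee=F^\vee|_{p_2}+B_1^\vee$. Taking top Chern classes,
\[e(F^\vee|_{p_1})\,e(B_2^\vee)=e(F^\vee|_{p_2})\,e(B_1^\vee).\]
This moves the factor $\epsilon$ from the first marking to the second and proves \eqref{e:Y}.
\end{proof}

\section{Comparison of the twistings}\label{s:comp}

We now show that twisting by $B_1$ and twisting by $A_2$ differ by a change of variables.

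\subsection{Chern characters}
Assume $n\ge2$, and put $D=c_1(\omega(p_1+p_2))$.

\begin{lemma}\label{l:grr}
For every class $\xi$ in the rational Chow group of $M$ and every $k\ge0$,
\[\bigl(\ch_k(B_1)-\ch_k(A_2)\bigr)\cap\xi=\nu_*\bigl(\ch_k(F)\,D\cap\nu^*\xi\bigr).\]
\end{lemma}

\begin{proof}
Every integral closed substack of $M$ has a generically finite cover by a smooth projective variety $S$, by \cite[\S~2]{Vi}, Chow's lemma and resolution of singularities. Both sides commute with proper pushforward. So we may replace $M$ by $S$ and $\xi$ by $[S]$.

Now $\nu$ is a projective local complete intersection morphism of schemes. Since $F\otimes\omega(p_1)=F(-p_2)\otimes\omega(p_1+p_2)$, Grothendieck--Riemann--Roch \cite[\S~18.3]{Fu} gives
\[\bigl(\ch(B_1)-\ch(A_2)\bigr)\cap[S]=\nu_*\Bigl(\ch(F)\,(e^D-1)\,e^{-[p_2]}\Td(T_\nu)\cap[C]\Bigr).\]
Let $\Sigma\subset C$ be the union of $p_1$, $p_2$ and the locus of nodes. Away from $\Sigma$, the virtual tangent bundle $T_\nu$ is the dual of $\omega(p_1+p_2)$, and $\cO(p_2)$ is trivial. By excision,
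\[e^{-[p_2]}\Td(T_\nu)\cap[C]=\frac{D}{e^D-1}\cap[C]+\eta\]
for some class $\eta$ pushed forward from $\Sigma$. The residue trivializes $\omega(p_1+p_2)$ along $p_1$ and $p_2$, and trivializes its square along the nodes. Hence $D\cap\eta=0$, and multiplying by $e^D-1$ leaves $D\cap[C]$. Separating degrees gives the lemma.
\end{proof}

\subsection{The change of variables}
Fix a number $\lambda\ne0$. For a vector bundle $V$ put
\[\ell(V)=-\sum_{k\ge1}(k-1)!\,\lambda^{-k}\ch_k(V).\]
This class is nilpotent and additive in $V$. If $V$ has Chern roots $x_1,\dots,x_N$, then $\lambda^Ne^{\ell(V)}=\prod(\lambda-x_k)$. Define
\[\Theta_s=\lambda^N\exp\bigl((1-s)\,\ell(A_2)+s\,\ell(B_1)\bigr),\]
which is a polynomial in $s$. The endpoints $\Theta_0$ and $\Theta_1$ are also polynomials in $\lambda$, with constant terms $e(A_2^\vee)$ and $e(B_1^\vee)$. Let $R=\CC[s][[Q,\bt]]$. For $v=\sum v^aT_a\in H\otimes R$ write $\partial_v=\sum v^a\partial_a$.

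\begin{lemma}\label{l:flow}
There is a $v\in H\otimes R$ such that
\[(\partial_s-\partial_v)\bbr{\alpha\psi^b,\beta}^{\Theta_s}=0\]
for all $\alpha,\beta\in H$ and all $b\ge0$.
\end{lemma}

\begin{proof}
We have $\partial_s\Theta_s=\kappa\,\Theta_s$, where $\kappa=\ell(B_1)-\ell(A_2)$. Put $\gamma=\ell(E)$. On $C$ we can write
\[D=c_1\bigl(\omega(p_1+\dots+p_n)\bigr)-[p_3]-\dots-[p_n],\]
and the first term pulls back to $\psi_{n+1}$ under the degree one map $M^\circ_{n+1,d}\to C$. So Lemma~\ref{l:grr} gives
\[\kappa\cap[M_{n,d}]^\vir=\op{ft}_*\bigl(\psi_{n+1}\,ev_{n+1}^*\gamma\cap[M^\circ_{n+1,d}]^\vir\bigr)-\sum_{m=3}^n(f\circ p_m)^*\gamma\cap[M_{n,d}]^\vir .\]
The class $\Theta_s$ is compatible with $\op{ft}$ by Lemma~\ref{l:bundles}(2). Also $\psi_{n+1}\op{ft}^*\psi_1=\psi_{n+1}\psi_1$, because $\psi_{n+1}$ vanishes on the section $p_1$. Summing over $n$ and $d$, we find
\[\partial_s\bbr{\alpha\psi^b,\beta}^{\Theta_s}=\bbr{\alpha\psi^b,\beta,\gamma\psi}^{\Theta_s}-\bbr{\alpha\psi^b,\beta,\gamma\bt}^{\Theta_s}.\]
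(The first bracket on the right has an extra term from $M_{3,0}$, but $\psi=0$ there.)

Now apply topological recursion to that bracket. By Lemma~\ref{l:bundles}(3), on a divisor with $p_1,p_2\in C'$ the class $\Theta_s$ is the product of $\Theta_s$ for $C'$ and a class for $C''$. If the node is taken as the first marking of $C''$, the latter is
\[\Xi_s=\lambda^N\exp\bigl((1-s)\,\ell(A_1)+s\,\ell(B_1)\bigr).\]
Therefore
\[\bbr{\alpha\psi^b,\beta,\gamma\psi}^{\Theta_s}=\sum_a\bbr{\alpha\psi^b,\beta,T^a}^{\Theta_s}\bbr{T_a,\gamma}^{\Xi_s}.\]
A third insertion without $\psi$ is a derivative in $\bt$. So the lemma holds with $v=\sum_a\bbr{T_a,\gamma}^{\Xi_s}T^a-\gamma\bt$.
\end{proof}

\begin{prop}\label{p:cov}
Let $\tau(\bt)=\sum_a\bbr{1,T_a}^{e(B_1^\vee)}T^a$. Then $\tau(\bt)=\bt+O(Q)$, and
\[L^{e(B_1^\vee)}(\bt,z)=L^{e(A_2^\vee)}(\tau(\bt),z).\]
\end{prop}

\begin{proof}
Put $\tau_s=\sum_a\bbr{1,T_a}^{\Theta_s}T^a$. The class $\Theta_0$ involves only $A_2$, so it is compatible with forgetting $p_1$, and the string equation gives $\tau_0=\bt$. In degree zero $\Theta_s=1$ for all $s$, so $\tau_s=\bt+O(Q)$. The substitution $\bt\mapsto\tau_s$ is therefore an automorphism of $R$.

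Let $G_s=\bbr{\alpha\psi^b,\beta}^{\Theta_s}$, and write $G_s(\bt)=\Phi_s(\tau_s(\bt))$ with $\Phi_s\in R$. By Lemma~\ref{l:flow}, the derivation $\partial_s-\partial_v$ kills $G_s$ and every coordinate of $\tau_s$. The chain rule gives $\partial_s\Phi_s=0$. Hence $\Phi_1=\Phi_0=G_0$, that is,
\[G_1(\bt)=G_0(\tau_1(\bt)).\]
On both sides, the coefficient of each monomial in $Q$ and $\bt$ is a polynomial in $\lambda$. The identity holds for all $\lambda\neq0$, so it holds for $\lambda=0$, where it is the proposition.
\end{proof}

\section{Quantum Serre duality}\label{s:qsd}

It remains to read off the theorem. Put $h=-\pi\ii\,c_1(\cE)$; we use the same letter for its restriction to $\cZ$.

\begin{defi}
As in \cite{Sh}, define $\hat f^\cY(\bt)$ by $\br{\hat f^\cY(\bt),\beta}^\cY=\bbr{\epsilon,\beta}^\cY(\bt)$ for all compactly supported $\beta$, and set
\[\bar f(\bt)=\Delta_+\hat f^\cY(\bt)+h .\]
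\end{defi}

The $z^{-1}$ coefficient of \eqref{e:Y} with $\alpha=1$ says that $\hat f^\cY=\epsilon\tau$. So $\hat f^\cY$ is narrow, and
\begin{equation}\label{e:f}
\bar f(\bt)=j^*\tau(\bt)+h .
\end{equation}
By the divisor equation, $\tau(\bt)-\bt$ has coefficients in $P^\cY$, and only degrees $d\ne0$ occur in it. Thus $\bar f$ defines a ring map $P^\cZ\to P^\cY$, along which $QDM_{\op{amb}}(\cZ)$ can be pulled back.

\begin{prop}\label{p:L}
On $\Hnar$,
\[\Delta_+\circ L^\cY(\bt,z)=L^\cZ(\bar f(\bt),z)\circ e^{h/z}\circ\Delta_+ .\]
\end{prop}

\begin{proof}
We have $e(A_2^\vee)=(-1)^Ne(A_2)=e^{h\cdot d}e(A_2)$. So \eqref{e:Z} and \eqref{e:div} give
\[j^*L^{e(A_2^\vee)}(\bt,z)\,\alpha=L^\cZ(j^*\bt+h,z)\,e^{h/z}j^*\alpha .\]
Substitute $\tau(\bt)$ for $\bt$. By Proposition~\ref{p:cov} and \eqref{e:Y}, the left side becomes $\Delta_+L^\cY(\bt,z)(\epsilon\alpha)$. By \eqref{e:f}, the right side becomes $L^\cZ(\bar f(\bt),z)\,e^{h/z}\Delta_+(\epsilon\alpha)$.
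\end{proof}

\begin{theo}\label{t:main}
Under Assumption~\ref{a:main}, the map $\bar\Delta_+$ is an isomorphism from $QDM_{\op{nar}}(\cY)$ to $\bar f^*QDM_{\op{amb}}(\cZ)$. It preserves the connections, including the $z$-direction, and the pairings. For every $G\in D(\cY)_\cX$, the section $\mathfrak s^\cY(G)$ is narrow and
\begin{equation}\label{e:int}
\bar\Delta_+\,\mathfrak s^\cY(G)(\bt,z)=\mathfrak s^\cZ(j^*\pi_*G)(\bar f(\bt),z).
\end{equation}
\end{theo}

\begin{proof}
We saw in \S~\ref{s:def} that $\Delta_+$ is bijective.

\smallskip
\noindent\emph{Pairings.} We have $\dim\cY=\dim\cZ+2r$. The two scalar factors in $\bar\Delta_+$ contribute $(-1)^r(2\pi\ii z)^{2r}$ to $S^\cZ(\bar\Delta_+u,\bar\Delta_+v)$. By \eqref{e:pair}, the result is $S^\cY(u,v)$.

\smallskip
\noindent\emph{Connections.} Differentiate Proposition~\ref{p:L} and take the coefficient of $z^{-1}$. By \eqref{e:prod},
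\begin{equation}\label{e:conn}
\Delta_+(T_a\bullet^\cY_\bt u)=(\partial_a\bar f)\bullet^\cZ_{\bar f(\bt)}\Delta_+u .
\end{equation}
This says that $\bar\Delta_+$ intertwines the connections in the $\bt$-directions.

For the $z$-direction, write $|T|$ for half the Chen--Ruan degree of $T$. We have $\rho(\cY)=c_1(T\cX)-c_1(\cE)$, and $B_1$ has rank $c_1(\cE)\cdot d$. By the dimension formula, a term $Q^dt^{a_1}\cdots t^{a_k}T^a$ can therefore occur in $\tau$ only if
\[1-|T^a|=\rho(\cY)\cdot d+\sum_{m=1}^k\bigl(1-|T_{a_m}|\bigr).\]
With the divisor equation this gives $\partial_{\mathfrak E^\cY}\tau=\rho(\cY)+(1-\Gr)\tau$. Since $j^*\rho(\cY)=\rho(\cZ)$ and $(1-\Gr)h=0$, it follows that $\partial_{\mathfrak E^\cY}\bar f=\mathfrak E^\cZ(\bar f)$. So \eqref{e:conn} matches the Euler terms of $\nabla_z$. The other terms match because $\Delta_+\Gr=(\Gr+r)\Delta_+$, and the factor $z^r$ in $\bar\Delta_+$ absorbs the shift by $r$.

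\smallskip
\noindent\emph{Integral structures.} Both sides of \eqref{e:int} are additive in exact triangles. Each cohomology sheaf of $G$ has a finite filtration by powers of the ideal of $\cX$. We may thus assume that $G=i_*G_0$, so that $\pi_*G=G_0$.

Let $x_1,\dots,x_r$ be the Chern roots of $\cE$. The Koszul resolution of $i_*\cO_\cX$ and the tangent sequences of $\cY$ and $\cZ$ give
\begin{gather*}
\tch(G)=\tch(G_0)\prod_k(1-e^{x_k}),\\
\hat\Gamma(T\cY)=\hat\Gamma(T\cX)\prod_k\Gamma(1-x_k),\qquad
\hat\Gamma(T\cZ)=j^*\frac{\hat\Gamma(T\cX)}{\prod_k\Gamma(1+x_k)} .
\end{gather*}
Euler's reflection formula can be written as
\[\Gamma(1-x)\bigl(1-e^{2\pi\ii x}\bigr)=(-x)\,\frac{2\pi\ii\,e^{\pi\ii x}}{\Gamma(1+x)} .\]
Since $\prod(-x_k)=\epsilon$, the class $\Psi^\cY(G)$ is narrow, hence so is $\mathfrak s^\cY(G)$, and
\[\Delta_+\Psi^\cY(G)=(2\pi\ii)^r\,e^{-h}\,\Psi^\cZ(j^*G_0).\]
On the other hand, Proposition~\ref{p:L} and the identity $e^{h/z}z^{-\Gr}=z^{-\Gr}e^h$ give
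\[\bar\Delta_+L^\cY(\bt,z)\,z^{-\Gr}z^{\rho(\cY)}=(2\pi\ii)^r\,L^\cZ(\bar f(\bt),z)\,z^{-\Gr}z^{\rho(\cZ)}\,e^h\Delta_+ .\]
Apply this operator to $(2\pi\ii)^{-\dim\cY}\Psi^\cY(G)$. The factors $e^{\pm h}$ cancel, and the total power of $2\pi\ii$ is $2r-\dim\cY=-\dim\cZ$. This proves \eqref{e:int}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AGV} D.~Abramovich, T.~Graber and A.~Vistoli, \emph{Gromov--Witten theory of Deligne--Mumford stacks}, Amer. J. Math. \textbf{130} (2008), 1337--1398.

\bibitem{CKL} H.-L.~Chang, Y.-H.~Kiem and J.~Li, \emph{Torus localization and wall crossing for cosection localized virtual cycles}, Adv. Math. \textbf{308} (2017), 964--986.

\bibitem{CGIJJM} T.~Coates, A.~Gholampour, H.~Iritani, Y.~Jiang, P.~Johnson and C.~Manolache, \emph{The quantum Lefschetz hyperplane principle can fail for positive orbifold hypersurfaces}, Math. Res. Lett. \textbf{19} (2012), 997--1005.

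\bibitem{CG} T.~Coates and A.~Givental, \emph{Quantum Riemann--Roch, Lefschetz and Serre}, Ann. of Math. \textbf{165} (2007), 15--53.

\bibitem{DW} R.~Dijkgraaf and E.~Witten, \emph{Mean field theory, topological field theory, and multi-matrix models}, Nuclear Phys. B \textbf{342} (1990), 486--522.

\bibitem{FP} C.~Faber and R.~Pandharipande, \emph{Hodge integrals and Gromov--Witten theory}, Invent. Math. \textbf{139} (2000), 173--199.

\bibitem{Fu} W.~Fulton, \emph{Intersection theory}, second edition, Springer, 1998.

\bibitem{Gi} A.~Givental, \emph{Equivariant Gromov--Witten invariants}, Int. Math. Res. Not. (1996), 613--663.

\bibitem{GP} T.~Graber and R.~Pandharipande, \emph{Localization of virtual classes}, Invent. Math. \textbf{135} (1999), 487--518.

\bibitem{HS} L.~Heath and M.~Shoemaker, \emph{Quantum Serre duality for quasimaps}, arXiv:2107.05751.

\bibitem{Ir1} H.~Iritani, \emph{An integral structure in quantum cohomology and mirror symmetry for toric orbifolds}, Adv. Math. \textbf{222} (2009), 1016--1079.

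\bibitem{Ir2} H.~Iritani, \emph{Quantum cohomology and periods}, Ann. Inst. Fourier \textbf{61} (2011), 2909--2958.

\bibitem{IMM} H.~Iritani, E.~Mann and T.~Mignon, \emph{Quantum Serre theorem as a duality between quantum $D$-modules}, Int. Math. Res. Not. (2016); arXiv:1412.4523.

\bibitem{KK} A.~Kabanov and T.~Kimura, \emph{A change of coordinates on the large phase space of quantum cohomology}, Comm. Math. Phys. \textbf{217} (2001), 107--126.

\bibitem{KKP} B.~Kim, A.~Kresch and T.~Pantev, \emph{Functoriality in intersection theory and a conjecture of Cox, Katz, and Lee}, J. Pure Appl. Algebra \textbf{179} (2003), 127--136.

\bibitem{LPS} Y.-P.~Lee, N.~Priddis and M.~Shoemaker, \emph{A proof of the Landau--Ginzburg/Calabi--Yau correspondence via the crepant transformation conjecture}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{49} (2016), 1403--1443.

\bibitem{Mu} D.~Mumford, \emph{Towards an enumerative geometry of the moduli space of curves}, in Arithmetic and geometry II, Birkh\"auser, 1983, 271--328.

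\bibitem{Pa} R.~Pandharipande, \emph{Rational curves on hypersurfaces (after A.~Givental)}, Ast\'erisque \textbf{252} (1998), 307--340.

\bibitem{Sh} M.~Shoemaker, \emph{Narrow quantum $D$-modules and quantum Serre duality}, arXiv:1811.01888.

\bibitem{To} V.~Tonita, \emph{Twisted orbifold Gromov--Witten invariants}, arXiv:1202.4778.

\bibitem{Ts} H.-H.~Tseng, \emph{Orbifold quantum Riemann--Roch, Lefschetz and Serre}, Geom. Topol. \textbf{14} (2010), 1--81.

\bibitem{Vi} A.~Vistoli, \emph{Intersection theory on algebraic stacks and on their moduli spaces}, Invent. Math. \textbf{97} (1989), 613--670.

\bibitem{Zh} Y.~Zhou, \emph{Quasimap wall-crossing for GIT quotients}, Invent. Math. \textbf{227} (2022), 581--660.

\end{thebibliography}
\end{document}
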